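\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\EPP}{Erd\H os-P\'osa property}

\title{Graphs of large pathwidth do not have\\ the edge-Erd\H os-P\'osa property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is a constant $c$ such that $H$-expansions do not have the edge-\EPP\ whenever $H$ has pathwidth at least~$c$. This confirms a conjecture of Bruhn, Heinlein and Joos in its strong form. We also refute their conjecture that the property holds for all planar minors of the condensed wall.
\end{abstract}

\section{Introduction}

Erd\H os and P\'osa~\cite{EP} showed that a graph without $k$ disjoint cycles can be made acyclic by deleting $O(k\log k)$ vertices. More generally, a family $\mathcal F$ has the \emph{\EPP} if there is a function $f$ such that every graph contains $k$ disjoint members of $\mathcal F$, or at most $f(k)$ vertices that meet all members it contains. For the \emph{$H$-expansions}, the graphs with an $H$-minor, the situation is fully understood:

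\begin{theorem}[Robertson and Seymour~\cite{RS}]
The $H$-expansions have the \EPP\ precisely when $H$ is planar.
\end{theorem}

Packing edge-disjoint subgraphs, and covering with edges, leads to the \emph{edge-\EPP}. We say that $H$ has the \emph{edge-property} if the $H$-expansions have the edge-\EPP. Non-planar graphs do not have it~\cite{RT}. Bruhn and Heinlein~\cite{BH} proved that $K_4$ does, and put forward the general problem:

\begin{question}\label{q}
Which planar graphs have the edge-property?
\end{question}

Not all of them do. Bruhn, Heinlein and Joos~\cite{BHJ} showed that it fails for long ladders and for subcubic trees of pathwidth at least~$19$. They conjectured that it fails for every planar graph of large treewidth, or even of large pathwidth. We prove the stronger statement.

\begin{theorem}\label{main}
There is a constant $c$ such that no graph of pathwidth at least $c$ has the edge-property.
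\end{theorem}

The closest earlier result is due to Bruhn and Steck~\cite{BS}, who treat subcubic graphs of treewidth at least~$2500$. It is not known whether the edge-property is inherited by minors, so a counterexample for one graph says nothing about the graphs that contain it.

The known planar counterexamples are built from one gadget, the \emph{condensed wall}. This led to a second conjecture in~\cite{BHJ} (see also~\cite{SU}): every planar minor of a condensed wall has the edge-property. That one turns out to be false.

\begin{theorem}\label{second}
Some connected planar minor of a condensed wall does not have the edge-property.
\end{theorem}

Like its predecessors, the proof of Theorem~\ref{main} inserts condensed walls into a thickened copy of $H$. The difficulty is that $H$ may embed in the result in unintended ways. We do not try to describe these embeddings. Instead we choose a decomposition of $H$ that is optimal in some sense, and show that an unintended embedding would yield a better one. The use of two distant edges in Section~\ref{sec:tw} follows~\cite{BS}. Replacing parts with small boundary by gadgets is an idea from the theory of protrusions; see~\cite{FLMS}. Steck~\cite{St} gave a reduction to blocks for a restricted type of counterexample.

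\bigskip

Few graphs are known to have the edge-property. Besides $K_4$, they include cycles~\cite{BHJlong}, the multigraphs $\theta_r$~\cite{RST}, the house, and the ladder with three rungs~\cite{SU}. It fails for ladders with at least $14$ rungs~\cite{SU} and for walls of size at least $6\times4$~\cite{BSwall}.

\section{Preliminaries}

Graphs are finite and simple, and the notation follows Diestel~\cite{Die}.

A \emph{model} of $X$ in $G$ consists of disjoint connected branch sets, one for each vertex of $X$, and an edge of $G$ representing each edge of $X$. We fix a spanning tree in each branch set and view the model as a subgraph of $G$. If $s$ lies in the branch set of $v$, we write $\pi(s)=v$. The \emph{host} of a subgraph of $X$ is its part of the model. Graphs may have one or two \emph{roots}. In a \emph{rooted minor}, the roots of $G$ lie in the branch sets of distinct roots of $X$, in either order.

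An \emph{$S$-bridge} of $G$ is an edge with both ends in $S$, or a component of $G-S$ together with its incident edges. Its vertices in $S$ are its \emph{attachments}, and the others are \emph{inner} vertices. To \emph{split} a vertex is to replace it by a tree and to distribute its edges over that tree. The edges of the tree are \emph{links}.

For $h\ge5$, let $\mu_h(G)$ be the least number of vertices whose deletion leaves pathwidth at most $h$. This parameter is minor-monotone and additive over components, and deleting a vertex lowers it by at most~$1$.

We use the grid theorem, Tutte's decomposition along $2$-separations~\cite{Tutte}, and the fact that the faces of a $3$-connected plane graph are bounded by induced non-separating cycles. We also need three standard observations.
\begin{enumerate}[(F1)]
\item In a planar graph, at most $2|Z|$ disjoint connected sets outside $Z$ have three neighbours in $Z$. In particular, deleting $Z$ from a $3$-connected planar graph leaves at most $\max(1,2|Z|)$ components.
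\item Let $G$ have treewidth at most $w$ and non-negative vertex weights, and put $t=2(w+1)$. For every $n$ there is a set $Z$ of at most $tn$ vertices such that each component of $G-Z$ has at most $t$ neighbours and at most a $1/n$ fraction of the weight. (Greedily choose at most $n$ nodes of a rooted tree-decomposition, close under lowest common ancestors, and take their bags.)
\item Consider a rooted tree-decomposition of adhesion at most $2$ whose torsos have pathwidth at most $p$. Call a node \emph{high} if the subgraph formed by it and its descendants has pathwidth more than $L$. If a node has no high child, its subgraph has pathwidth at most $L+p+1$. If no node has two high children, the whole graph has pathwidth at most $L+p+5$.
\end{enumerate}

To prove that a parameter is bounded by an absolute constant, we consider a sequence of examples in which it tends to infinity. A quantity is \emph{large} if it tends to infinity along this sequence, and \emph{bounded}, or $O(1)$, if it stays bounded. We pass to subsequences without comment.

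\subsection{Templates}

For $r\ge2$, the \emph{condensed wall} $W_r$ consists of paths $P^j=u^j_1\ldots u^j_{2r}$ for $j\in[r]$, vertices $z^0,\ldots,z^r,a,b$, and the edges
\[
z^{j-1}u^j_{2i},\quad z^ju^j_{2i-1},\quad z^{j-1}z^j,\quad au^j_1,\quad bu^j_{2r}\qquad(i,j\in[r]).
\]
Its \emph{terminals} are $a$, $b$, $c=z^0$ and $d=z^r$. Its $j$th \emph{layer} is induced by $P^j$, $z^{j-1}$ and $z^j$. A \emph{linkage} is the disjoint union of an $a$--$b$-path and a $c$--$d$-path. By~\cite{BHJ}, $W_r$ contains a linkage but no two edge-disjoint ones, and $\pw(W_r-\{a,b\})\le3$.

A \emph{template} is a graph $F$ with a set $S$ of \emph{fixed} vertices, including any roots, and a set of \emph{crossings}. A crossing is a pair of disjoint edges $ab,cd$ with fixed ends, and no edge lies in two crossings. We allow parallel edges between fixed vertices. The \emph{realisation} $F(r)$ is obtained by replacing
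\begin{itemize}
\item each crossing by a copy of $W_r$ with terminals $a,b,c,d$;
\item each other edge with fixed ends by $r$ paths of length $2$; and
\item each component of $F-S$ by $r$ copies with the same neighbours.
\end{itemize}
Note that $F$ is a minor of $F(r)$, and that $\pw(F(r)-S)\le\max(3,\pw(F-S))$. A \emph{tame realisation} is a subgraph of some $F(r)$ that has no linkage in any of its walls. We call $H$ \emph{stable} if, whenever it is a minor of a realisation of a template, it is also a minor of a tame realisation of that template.

\begin{lemma}\label{stable}
If $H$ has the edge-property, then it has a stable component of pathwidth $\pw(H)$.
\end{lemma}
\begin{proof}
Fix $F$, $r$ and $f$, and let $r'$ be much larger. Then $F(r')$ contains $F(r)$ as a minor even after any $f$ edges are deleted. Indeed, in each wall $r$ consecutive layers are untouched, as are their edges to $a$ and $b$, and $z^{j-1}$ remains connected to $z^j$ in every layer. Contracting thus yields $W_r$ with the same terminals. The other replacements are clearly robust.

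Let $H$ be a minor of $F(r)$, and let $F$ have $k-1$ crossings. By the edge-property, some $F(r')$ contains $k$ edge-disjoint $H$-expansions. In each wall at most one of them has a linkage, so one of them is tame. Thus $H$ is stable.

Among the components of pathwidth $\pw(H)$ choose $H_0$ with the most vertices and edges. It is a minor only of components isomorphic to it. Given a template $F$ for $H_0$, replace each of these components by $F$, and fix no vertex in the others. A tame realisation contains $H$, and $H_0$ must be hosted in the part that arises from one copy of $F$.
\end{proof}

\subsection{Discs}

Suppose that part of a template is drawn in a disc. We \emph{use the crossings of the drawing} by subdividing edges until crossing edges form disjoint pairs, declaring these pairs to be crossings, and fixing all vertices in the disc.

\begin{lemma}\label{disc}
In a tame realisation, no two disjoint paths in the disc have their ends interleaved on its boundary.
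\end{lemma}
\begin{proof}
The paths trace curves in the drawing that can meet only at crossings. They do not cross there, since that would give a linkage in the wall. A small perturbation thus makes the curves disjoint.
\end{proof}

\section{First reductions}

By Lemma~\ref{stable}, and since non-planar graphs do not have the edge-property, Theorem~\ref{main} follows from part~(iv) of the next lemma.

\begin{lemma}\label{steps}
For connected stable planar graphs $H$, each of the following is bounded by an absolute constant:
\begin{enumerate}[\rm(i)]
\item the treewidth of $H$;
\item the pathwidth of the $3$-connected minors of $H$;
\item the pathwidth of the blocks of $H$;
\item the pathwidth of $H$.
\end{enumerate}
\end{lemma}

We prove the four parts in this order, in Sections~\ref{sec:tw}--\ref{sec:cut}. Until then $H$ is connected, stable and planar. In the present section we show that certain parts of $H$ inherit its stability.

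\subsection{Reduction to a $3$-connected minor}

\begin{lemma}\label{red3}
Let $Q$ be a $3$-connected minor of $H$ that is not a proper minor of another one. Let $F$ arise from $Q$ by splitting vertices, adding isolated links and crossing links. Then $Q$ is a minor of a tame subgraph of a graph obtained from $F$ by inserting only the walls.
\end{lemma}
\begin{proof}
The graph $H$ is built by clique-sums of order at most $2$ from minors of $H$ that are $3$-connected or have at most three vertices. Replace each summand isomorphic to $Q$ by $F$, glue along the same edges and at copies of the same vertices, and fix all vertices. By stability, a tame realisation of this template contains $H$, and hence $Q$.

That realisation lies in a sum of order at most $2$ of triangles, the other summands, and tame copies of $F$ with walls inserted. Being $3$-connected, $Q$ is a minor of one summand. By the choice of $Q$, this summand is of the last kind.
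\end{proof}

\subsection{Reduction to one side of a separation}

\begin{lemma}\label{red1}
Let $x$ have degree at least $3$ in $H$, and let $Y$ be a component of $H-x$. Let $X$, rooted at $x$, be induced by $x$ and either one further component with at least two vertices, or all further such components. Let $F$ be a template such that $X$ is a rooted minor of some realisation, while $Y$ is a minor of none. Then $X$ is a rooted minor of a tame realisation of $F$.
\end{lemma}
\begin{proof}
Call a rooted graph \emph{admissible} if it is a rooted minor of a tame realisation of $F$, and suppose that $X$ is not. A bridge is \emph{thin} if it has at most one inner vertex and at most two attachments. A \emph{cover} is a non-empty set $S\subseteq V(H)$ with a partition of the $S$-bridges that are not thin into \emph{slots}. Each slot must have a single attachment and be admissible when rooted there. The cost is $2|S|$ plus the number of slots. As $V(H)$ gives a cover, we may take one of least cost.

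Then $x\in S$. Otherwise $x$ is an inner vertex of a slot. This slot does not contain $Y$, so its attachment lies in $Y$, and this makes $X$ admissible.

As no slot contains $X$ or $Y$, no slot has edges both inside and outside $X$. Moreover, $X-x$ meets $S$, or $X$ is the union of at least two slots. Declaring $X$ to be one slot, and removing $X-x$ from $S$, therefore lowers the cost.

Now replace every slot, including $X$, by a copy of $F$, and fix $S$. By stability, $H$ has a model in a tame realisation. Each $\pi(S)$-bridge that is not thin is hosted in a copy of $F$, and those in the same copy form an admissible slot. This is a cheaper cover, a contradiction.
\end{proof}

\begin{lemma}\label{red2}
Let $x,y$ be joined by three internally disjoint paths in a block $B_0$ of $H$. Partition the $\{x,y\}$-bridges attached to both vertices into $X$ and $Y$, where $X$ or $Y$ is a single bridge, and root $X$ at $x,y$. For $p\in V(B_0)$, let $Y_p$ be $Y$ without $p$ and without the vertices that $p$ separates from $B_0$.

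Let $X$ be a rooted minor of a template $F$. Suppose that all realisations of $F$ have $\mu_h\le M$, while $\mu_h(Y_p)>2M+6$ for all $p$. Then $X$ is a rooted minor of a tame realisation of $F$.
\end{lemma}
\begin{proof}
Let $F'$ be $F$ with an extra edge between its roots, rooted at only one of them. A graph with two roots (one root) is \emph{admissible} if it is a rooted minor of a tame realisation of $F$ (of $F'$). Admissible graphs have $\mu_h\le M+2$. So none of them contains a $Y_p$, and no two slots as defined below cover $H$. Suppose that $X$ is not admissible.

A \emph{cover} of a block $B$ is a non-empty set $S\subseteq V(B)$ with a partition of those $S$-bridges of $H$ that contain an edge of $B$ into \emph{slots}. Each slot must have at most two attachments and be admissible when rooted there. Single edges are admissible, so covers exist. Let $c(B)$ be the least number of slots, and fix an optimal cover of every block.

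A block is \emph{outer} if it lies in no slot of another block. Two blocks cannot each lie in a slot of the other, as these slots would cover $H$. Hence the slots of the outer blocks partition $E(H)$. Since no slot contains a $Y_p$, the block $B_0$ is outer.

We claim that $x$, and likewise $y$, lies in the set $S$ of $B_0$. Otherwise $x$ is an inner vertex of a slot $P$. As $P$ contains no $Y_p$, it has two attachments $p,q$. These cannot separate $x$ from $y$, so $y\in V(P)$. If $p$ lies in $X-\{x,y\}$, then every $p$--$q$-path outside $P$ stays in $X$. As $B_0$ is $2$-connected, $P$ then contains $Y_q$, which is impossible. So neither $p$ nor $q$ lies in $X-\{x,y\}$, and $X\subseteq P$. Two disjoint paths from $\{x,y\}$ to $\{p,q\}$ now show that $X$ is admissible. This proves the claim.

As no slot contains $X$ or $Y$, the graph $X$ is the union of at least two slots. Merge them into one, and discard the blocks that now lie inside it. Replace each slot of an outer block by $F$ or $F'$, and take a model of $H$ in a tame realisation.

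The edges of any block $B'$ of $H$ are represented in the slots of one outer block $B$. Suppose first that they all lie in one slot. Extend the branch set of each $v\in V(B')$ by the hosts of all vertices that $v$ separates from $B'$. The vertices whose extended branch sets contain a root of the slot then give a cover of $B'$ with one slot.

Otherwise, by $2$-connectivity, every slot used by $B'$ has its two roots in the branch sets of distinct vertices of $B'$. The used slots then give a cover of $B'$, and no slot is used in this way by two blocks.

Hence the blocks represented in the slots of $B$ have $\sum(c(B')-1)\le c(B)-1$, with strict inequality for $B=B_0$. Summing over the outer blocks yields a contradiction.
\end{proof}

\section{Large treewidth}\label{sec:tw}

\begin{proof}[Proof of Lemma~\ref{steps}\,{\rm(i)}]
Suppose that $\tw(H)$ is large. Let $Q$ be a $3$-connected minor of the same treewidth with the most vertices and edges.

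Call $S\subseteq V(Q)$ \emph{admissible} if $\tw(Q-S)\le3$ and every $S$-bridge has at most four attachments. Let $\mathcal A$ be the set of inclusion-maximal attachment sets of $S$-bridges. Choose $S$ so that its cost $\sum_{A\in\mathcal A}20^{|A|}$ is minimal.

The incidence graph $I$ of $S$ and $\mathcal A$ is planar, as each $A$ is the attachment set of a bridge. Moreover $\tw(Q)\le4\tw(I)+7$, so $I$ contains a large wall. In a plane drawing of $I$ we thus find a large number of disjoint nested cycles $D_1,\ldots,D_n$, and three disjoint paths that cross them in order. Pick $s\in S\cap V(D_1)$ and $s'\in S\cap V(D_n)$.

Assign each bridge to a set in $\mathcal A$ that contains its attachments. Split $s$ into a link $ab$, where $a$ receives the bridges assigned to one set containing $s$, and $b$ receives the others. Split $s'$ into $cd$ in the same way. Neither link is a cut edge of the resulting graph $F$. Cross the links, and let $M$ be a model of $Q$ as in Lemma~\ref{red3}. Put $S_1=(S\setminus\{s,s'\})\cup\{a,b,c,d\}$.

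The set $\pi(S_1)$ is admissible. Charge each of its maximal attachment sets, via a bridge that realises it, to the wall or to the set $A\in\mathcal A$ whose bridges host that bridge. Call $A$ \emph{intact} if a set of size $|A|$ is charged to it; this is then the only set charged to $A$. Any other $A$ is charged at most $15\cdot20^{|A|-1}$, and the wall is charged at most $20^4$. By the choice of $S$, at most $20^4$ sets are not intact.

Take $15$ consecutive cycles $D_i$, far from $D_1$ and $D_n$, such that all sets on or between them are intact. Let $C_1,C_2,C_3$ be the fourth, eighth and twelfth of them. For $i=1,3$ let $R_i$ consist of the vertices of $S$ on or adjacent to $C_i$. Let $J\subseteq I$ consist of the three cycles, the segments of the three paths between $C_1$ and $C_3$, and the edges from $C_i$ to $R_i$.

A vertex of $S$ in $J$ lies only in intact sets, so it is the only vertex of $S_1$ in its branch set. Each $A$ in $J$ corresponds to its own bridge of $Q$ attached to $\pi(A)$. So $J$ has a model in a subdivision of $Q$.

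Let $V_1$ be the vertex set of the components of $F-R_1$ that contain $a,b$, and define $V_3$ in the same way from $R_3$ and $c,d$. Let $U$ be the union of $V_1$, $V_3$ and the wall. Then
\begin{equation}\label{nojump}
\text{\em $M$ contains no $R_1$--$R_3$-path with interior in $U$.}
\end{equation}
Indeed, such a path gives a $\pi(R_1)$--$\pi(R_3)$-path in $Q$ that otherwise avoids the model of $J$. Three arcs of $C_2$ and the two sides of $C_2$ in $J$ then form a $K_5$-minor, although $Q$ is planar.

Let $M_1$ be the union of the components of $M[U]$ that are adjacent to $R_1$ in $M$, and let $M_3$ be the union of the others. By~\eqref{nojump}, the part $P_1$ of $M_1$ in the wall and in $V_3$ is attached to the rest of $M$ only at $a,b$. Similarly, the part $P_3$ of $M_3$ in the wall and in $V_1$ is attached only at $c,d$.

As $Q$ is $3$-connected, neither part contains a whole branch set away from its attachments. We may thus replace $P_1$ by the edge $ab$ if it contains an $a$--$b$-path, and otherwise drop it, and treat $P_3$ and $cd$ alike. If both paths exist, they form a linkage in the wall. So $Q$ is a minor of $F-ab$ or of $F-cd$. Both graphs have smaller cycle rank than $Q$, a contradiction.
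\end{proof}

From now on $w$ is a bound on $\tw(H)$, and $t=2(w+1)$.

\section{Three-connected torsos}\label{sec:three}

We need part~(ii) of Lemma~\ref{steps} in a form that also applies behind a $2$-separation. Throughout this section, $B$ is a $3$-connected planar graph of treewidth at most $w$, and $X$ is one of the following:
\begin{itemize}
\item $X=B$, without roots; or
\item $X$ has roots $x,y\in V(B)\subseteq V(X)$, and $X-\{x,y\}$ is connected. Each component of $X-V(B)$, called a \emph{child}, has one or two neighbours. The graph $B$ arises from $X[V(B)]+xy$ by joining the two neighbours of each child that has two.
\end{itemize}
For $A\subseteq V(B)$, let $A^+$ be $A$ together with the children adjacent to it. Let $\nu(A)$ be the least size of a set $Z\subseteq A^+$ such that all components of $X[A^+]-Z$ that meet $A$ have pathwidth at most $5$. We call $A$ \emph{large} if $\nu(A)$ is large. We write $\mu=\mu_5$ and $\nu=\nu(V(B))$, and note that $\nu\le\mu(X)$.

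\begin{lemma}\label{three}
Consider the templates $F$ that arise from $X$ by splitting vertices, adding isolated links and crossing links, and whose fixed set $S$ satisfies $|S|\le3\mu(X)$ and $\pw(F-S)\le5$. If $X$ is a rooted minor of a tame realisation of each of them, then $\nu$ is at most an absolute constant.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{steps}\,{\rm(ii)}]
Among the $3$-connected minors of largest pathwidth choose $B$ with the most vertices and edges. By Lemma~\ref{red3}, Lemma~\ref{three} applies to $X=B$, and $\pw(B)\le\nu+5$.
\end{proof}

For the rest of the section we assume the hypothesis of Lemma~\ref{three}, and suppose that $\nu$ is large.

\subsection{Large sets stay large}

Fix an optimal set $Z$ for $V(B)$. Two vertices of $Z$ in a child can be replaced by the neighbours of that child. So we may assume that each child contains at most one vertex of $Z$, and none if all its neighbours lie in $Z$. The components of $X-Z$ that avoid $B$, which we call \emph{lumps}, then have at most two neighbours.

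Replacing each vertex of $Z$ in a child by the neighbours of that child gives a set $Z^*\subseteq V(B)$. It satisfies $|Z^*|\le2\nu$ and $\nu(A)\le|Z^*\cap A|$ for all $A$.

We will use templates of the following kind. We split boundedly many vertices of $B$, with boundedly many links and crossings. Each child stays attached to one copy of each of its neighbours, and the roots are the ends of the edge $xy$ of $B$. The \emph{marks} are the vertices of $Z$, the roots, all new vertices, and boundedly many further vertices of $B$ of our choice. We fix the marks and, in each lump $L$, a set that witnesses $\mu(L)$. In total we fix at most $2\mu(X)+O(1)$ vertices.

Thus $X$ has a model in a tame realisation $G$. We add the edge between the roots to $G$, and add the host of each child to the branch set of one of its neighbours. This gives a model of $B$ in $G$.

\begin{lemma}\label{stay}
Let $A\subseteq V(B)$ be large and contain no split vertex. Suppose that $A$ has boundedly many neighbours, all of whose copies are marks. Then the set $A'$ of vertices of $B$ whose branch sets lie in the part of $G$ arising from $A^+$ is large.
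\end{lemma}
\begin{proof}
We work with the model of $X$. Let $Z'$ be the image of the marks under $\pi$. Suppose that a component $K$ of $X-Z'$ meets $B$ and has pathwidth more than $5$. Then $K$ is hosted in the realisation of a lump $L$. So it has at most two neighbours, contains no root, and satisfies $\mu(K)\le\mu(L)$. As $B$ is $3$-connected, $K=X-\{x,y\}$. But then $\mu(X-L)\le2$ and $\nu\le4$, a contradiction.

Hence $|Z'|\ge\nu$. As there are only $\nu+O(1)$ marks, all but boundedly many of them lie in distinct branch sets.

Let $A''$ be the set of vertices of $X$ hosted in the part arising from $A^+$. It contains at least $\nu(A)-O(1)$ vertices of $Z'$ and has boundedly many neighbours. Let $R$ consist of these neighbours, and of the neighbours of all children that contain one of them. Then $A_0=(A''\cap V(B))\setminus R$ satisfies $A_0^+\subseteq A''$, so $A_0\subseteq A'$.

Replacing $Z'\cap A''$ by $R$ and an optimal set for $A_0$ gives again a set as in the definition of $\nu$. Therefore $\nu(A_0)\ge\nu(A)-O(1)$.
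\end{proof}

\subsection{Finding rings}

A \emph{ring of length $m$} in $B$ consists of a set $U$ of vertices, the \emph{hubs}, and a cycle $\Gamma$ with $m$ nodes. Every edge of $B$ is assigned a node of $\Gamma$, and every vertex outside $U$ is assigned a path in $\Gamma$ that contains the nodes of its edges. We require that these paths are edge-disjoint. We also require that every \emph{bead}, the set of vertices whose path is just one given node, is large.

\begin{lemma}\label{ring}
For every constant $m\ge3$ there is a ring of length $m$ with at most $t$ hubs.
\end{lemma}
\begin{proof}
Put $q'=(2t+2)m$ and $q=240t^3q'$, and let $n$ be a much larger constant. By (F2) there is a set $Z_1$ of at most $tn$ vertices such that each component of $B-Z_1$ has at most $t$ neighbours and at most $2\nu/n$ vertices of $Z^*$. We call the $Z_1$-bridges \emph{pieces}.

By planarity there are at most $2tn$ components and at most $5tn$ pieces. The $\nu$-values of the components sum to at least $\nu-tn$. So at least $n/3$ of them are at least $\nu/(10tn)$, and thus large.

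Split each $v\in Z_1$ into a star, with one leaf, a \emph{port}, for each piece at $v$. The number $p$ of ports satisfies $n\le p\le5t^2n$. We will draw the stars in a disc, with the ports on the boundary, and use the crossings of the drawing. First we choose the order of the ports.

Consider a non-crossing matching of ports. A \emph{circuit} is a cyclic sequence $p_1p_1',\ldots,p_ip_i'$ of at most $q$ of its edges such that $p_\ell'$ and $p_{\ell+1}$ always belong to the same piece. Put $k=\lceil n/(8q)\rceil$. We claim that
\begin{equation}\label{order}
\text{\em in some order, no non-crossing matching has $k$ disjoint circuits.}
\end{equation}
Choose the order at random. There are at most $3^p$ non-crossing matchings on the $p$ positions. For each of them, and for each of the at most $q^k$ choices of lengths, there are at most $p^J/k!$ candidates for $k$ disjoint circuits, where $J\le qk\le p/4$ is the total length. A candidate succeeds with probability at most $(2t/p)^J$. The expected number of successes is thus at most $3^pq^k(2t)^{qk}/k!$. As $p\le40t^2qk$, this is less than $1$ once $n$ is big enough. This proves~\eqref{order}.

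Use such an order, and take the resulting model of $B$ in $G$. By Lemma~\ref{stay} and (F1), each large piece hosts a large connected set $K_i$ away from its ports. Weight each vertex of $B$ by the number of ports in its branch set, and add weight $1$ at one vertex of each $K_i$.

By (F2) there is a set $Z_2$ of at most $15t^3n/q$ vertices such that the components of $B-Z_2$ have weight at most $q$ and at most $t$ neighbours. At least $n/4$ of the $K_i$ avoid $Z_2$. By (F1), at most $n/8$ of them lie in components that contain fewer than $q'$ of them. So at least $k$ components contain $q'$ or more.

Suppose that the host of each of these components has a cycle that uses edges both in the disc and in a piece. By Lemma~\ref{disc}, the subpaths of these cycles in the disc define a non-crossing matching with $k$ disjoint circuits, contrary to~\eqref{order}. So for one of the components, $Y$ say, the host $M$ has no such cycle.

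Let $T$ have as its nodes the components in which $M$ meets the disc or a piece, and as its edges the ports in $M$. Then $T$ is a tree. The sets $K_i\subseteq Y$ are hosted in distinct nodes. Let $T'$ be the subtree that these nodes span.

For a leaf of $T'$ that hosts $K_i$ and is attached in $T'$ by the port $s$, let $L$ be the component of $Y-\pi(s)$ that contains $K_i$. It has at least three neighbours, all in $N(Y)\cup\{\pi(s)\}$. The sets $L$ are disjoint, and all the vertices $\pi(s)$ lie in one connected subgraph of $Y$ that avoids them. Contracting this subgraph, we see from (F1) that $T'$ has at most $2t+2$ leaves.

Hence some path in $T'$ hosts $m$ of the $K_i$. Suitable $m-1$ ports on it cut $M$ into parts $1,\ldots,m$, each hosting some $K_i$. Take $N(Y)$ as the hubs. Assign to each vertex of $Y$ the parts that its branch set meets, and to each edge with an end in $Y$ the part where it is represented or leaves $M$. Assign everything else to part~$1$. This is the desired ring.
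\end{proof}

\subsection{Removing hubs}

\begin{proof}[Proof of Lemma~\ref{three}]
Let $j\le t$ be least such that, for every $m$, some subsequence has rings of length $m$ with at most $j$ hubs. Then there is a constant $m_0\ge3$ for which no subsequence has rings of length $m_0$ with fewer hubs. As $B$ is $3$-connected, $j\ge1$.

Let $s$ be a constant much larger than $j$, and take a ring of length $4sm_0$ with a set $U$ of $j$ hubs. Divide $\Gamma$ into \emph{stretches} of $m_0$ consecutive nodes, and colour them cyclically with $1,2,3,4$. An edge of $\Gamma$ between two stretches is a \emph{border}.

Split one hub $u$ into a path $u_1u_2u_3u_4$, where $u_i$ receives the edges whose nodes have colour $i$. For $i=1,2,3$ pick a \emph{special} border between the colours $i$ and $i+1$. Split the vertex whose path contains it into one vertex for either side, and cross this link with $u_iu_{i+1}$. If there is no such vertex, use an isolated link. Mark all hubs and all vertices whose path has an edge.

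In the resulting model of $B$ in $G$, let $U^*$ be the image under $\pi$ of $u_1,\ldots,u_4$ and the other hubs. Apart from the hubs, the only connection of $G$ across a border is a single vertex or a wall. An ordinary border is \emph{open} if that vertex lies in the host of $B-U^*$. A special border is open if that host contains a $c$--$d$-path in the wall. All other borders are \emph{closed}. By Lemma~\ref{stay} every bead hosts a vertex of $B-U^*$, so two closed borders disconnect $B-U^*$.

For a stretch $T$, let $B_T$ consist of the vertices of $B-U^*$ whose branch sets meet the part of $G$ belonging to $T$, and of the edges between them that are represented there. Call $T$ \emph{good} if $B_T$ is connected and both borders of $T$ are open and not special.

Only $O(j)$ stretches are not good. Indeed, let $T$ be such a stretch without a special border. Then $B_T$ contains a whole component of $B-U^*$, or no path of $B-U^*$ leads through $T$ from border to border. Any $k$ interruptions of the second kind, with further stretches between them, yield $k$ components. But $B-U^*$ has at most $2j+6$ components. Next we show:
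\begin{equation}\label{allhubs}
\begin{minipage}[c]{0.82\textwidth}\em
if $T$ is good and has colour $i$, then $u_i$ and the hubs other than $u$ have $j$ distinct images, all adjacent to $B_T$.
\end{minipage}
\end{equation}
As both borders are open, no other vertex of $U^*$ has an edge represented in $T$. Let $U'$ consist of those images that have such an edge to $B_T$. Contract the part of $\Gamma$ outside $T$ to a single node. Let the vertices and edges of $B$ inherit their paths and nodes from their hosts, but move $U^*\setminus U'$, and all edges within $U^*$, to the new node. After merging that node with a neighbour we have, by Lemma~\ref{stay}, a ring of length $m_0$ with hubs $U'$. Thus $|U'|=j$, which proves~\eqref{allhubs}.

Choose three runs of four consecutive good stretches, pairwise far apart on $\Gamma$. In each run the graphs $B_T$ have a connected union, and by~\eqref{allhubs} it is adjacent to all of $U^*$. The three unions are disjoint: a common vertex $v$ would cover a long arc of $\Gamma$, and $B-U^*-v$ would have too many components. As $B$ has no $K_{3,3}$-minor, $|U^*|\le2$. Hence $B-U^*$ is connected, and at most one border is closed.

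On the other hand, $u_1,\ldots,u_4$ now have at most two images, and by~\eqref{allhubs} none of them is the image of another hub. So two different pairs of the $u_i$ are joined by paths inside branch sets, with no hub or copy of $u$ in their interior. Every border that such a path passes, or whose wall it uses, is closed. For an $a$--$b$-path in a wall this holds because $G$ is tame. With at most one closed border, only the copies for the two colours next to it can be joined. This is a contradiction.
\end{proof}

\section{Blocks}\label{sec:blocks}

\begin{proof}[Proof of Lemma~\ref{steps}\,{\rm(iii)}]
Suppose that a block $B_0$ has large pathwidth. The nodes of its Tutte decomposition are cycles, bonds and $3$-connected graphs, and no two cycles and no two bonds are adjacent. By part~(ii), they have bounded pathwidth.

Root the decomposition tree. The \emph{side} of a non-root node is the part of $B_0$ formed by it and its descendants, rooted at the ends $x,y$ of the virtual edge to its parent. We include in it everything that hangs in $H$ from its other vertices. A node is \emph{branching} if two of its children have sides of large pathwidth.

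By repeated use of (F3) we find $32$ disjoint subtrees, each containing a branching node and its parent. In each we select the branching node if it is not a cycle, and its parent otherwise. Below we define an absolute constant $h$. Among the sides of the selected nodes there is one, $X$, for which at least eight of the others have $\mu_5\ge\mu_5(X)$, and at least eight have $\mu_h\ge\mu_h(X)$.

The selected node of $X$ is a bond or $3$-connected, so $X$ is as in Lemma~\ref{red2}. Each $Y_p$ contains the interiors of seven of these eight sides. That lemma therefore applies to every template for $X$ whose realisations have $\mu_5\le3\mu_5(X)$, or $\mu_h\le3\mu_h(X)$.

\medskip
We divide $X$ into a \emph{centre} and \emph{pieces}. Each piece has at most two attachments. The number of pieces and the pathwidth of the centre will be at most absolute constants, and at least two pieces will have large pathwidth.

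If the selected node is $3$-connected, we apply Lemma~\ref{three}. It gives a bounded set $Z^*$ of vertices of that node, to which we add $x,y$. The pieces are the children whose neighbours all lie in $Z^*$, grouped by their neighbourhoods. If the node is a bond, one piece is a bridge of large pathwidth, and the other consists of the remaining bridges with inner vertices.

If the branching node is a cycle, its side is one of these pieces. We cut that piece at a vertex $z$ of the cycle between the two large children, move $z$ to the centre, and make whatever hangs from $z$ a further piece.

We also partition $X-\{x,y\}$ into connected \emph{arcs}, each adjacent to both roots. For a bond, the arcs are the components of $X-\{x,y\}$. For a $3$-connected node, take a face at the edge $xy$. One arc consists of the other vertices of this face, with the children on its edges and at these vertices. The second arc is the rest, which is connected because the face is induced and non-separating. In either case each arc is avoided by some $x$--$y$-path.

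\medskip
Add to the centre a pendant \emph{port} for each root and for each attachment of a piece. Take a path-decomposition of bounded width that has all ports in all bags. Draw each vertex as a horizontal segment and each edge as a vertical segment, with the ports reaching the left boundary in any order we like. We keep the ports of each piece consecutive, attach the pieces outside this disc, and use the crossings of the drawing.

Sweeping from left to right shows that the realisations of the disc have pathwidth at most an absolute constant $h$. Put $\mu=\mu_h$, and fix in the interior of each piece a set that witnesses its value of $\mu$. Then all realisations have $\mu\le\mu(X)+O(1)$, so $X$ has a rooted model in a tame one.

A passage through a piece can be drawn along the boundary of the disc. Lemma~\ref{disc} thus holds for arbitrary paths between ports. Note also that the $\mu$-values of the piece interiors sum to $\mu(X)-O(1)$, and so do those of the arcs.

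Suppose first that some arc $A$ has $\mu(A)\ge\mu(X)-O(1)$. Choose the cyclic order $x$, $D$, $y$, other pieces, where $D$ is a large piece. The host of $A$ avoids an $x$--$y$-path, so it cannot contain ports of both $D$ and another piece. It therefore misses the interior of a large piece, and $\mu(X)-\mu(A)$ is large, a contradiction.

Otherwise at least two arcs have $\mu>0$. Choose the order $x$, all pieces, $y$. Let $V_x$ and $V_y$ be the branch sets that contain the ports $x$ and $y$. The host of an arc $A$ with $\mu(A)>0$ does not fit in the disc. So it contains a port, or it lies inside a piece that has one port in $V_x$ and one in $V_y$. In both cases we associate these ports with $A$.

Consider two such arcs $A,A'$ that are not hosted inside the same piece, with the ports of $A$ coming first. There is a path from a port of $A$ to $y$ within $V_y$ and the host of $A$. There is also a path from a port of $A'$ to $x$ within $V_x$ and the host of $A'$. These paths are disjoint and have interleaved ends, which is impossible.

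Hence all arcs with $\mu>0$ are hosted inside one piece. As there are two large pieces, this is again a contradiction.
\end{proof}

\section{Cutvertices}\label{sec:cut}

In the last step we need a parameter that notices the loss of a single connection. Call $S\subseteq V(G)$ \emph{suitable} if every component of $G-S$ either has at most one neighbour and pathwidth at most $6$, or has two neighbours and pathwidth at most $5$. Its \emph{skeleton} is the graph on $S$ whose edges are the pairs that form the attachment set of some $S$-bridge. Let $\kappa(G)$ be the least number of edges of a skeleton.

Applying $\pi$ to a suitable set shows that, if disjoint graphs are hosted in $G$, then their $\kappa$-values sum to at most $\kappa(G)$. A connected graph $C$ satisfies $\kappa(C)\ge\pw(C)-7$. If we fix an optimal suitable set of $C$, then its realisations have $\kappa\le\kappa(C)$. Since the skeleton is a minor of $C$, they also have pathwidth at most $\pw(C)+7$.

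To \emph{prepare} a graph $C$ with $\kappa(C)\ge1$, we fix an optimal suitable set and pick an edge $ss'$ of its skeleton. We then split $s$ into a link $cd$, where $d$ receives exactly the bridges with attachments $s,s'$.

\begin{lemma}\label{prep}
Let the link of a prepared graph $C$ be crossed with $ab$. Let $R$ be the part of a tame realisation that arises from $C$ and the wall, without $a$ and $b$. Then $\kappa(R)\le\kappa(C)+1$. If a path $P$ runs in the wall from $b$ to another terminal, then $\kappa(R-P)<\kappa(C)$.
\end{lemma}
\begin{proof}
The wall adds at most the edge $cd$ to the skeleton. By tameness, $R-P$ has no $c$--$d$-path in the wall. So we may drop $d$ from the suitable set: its component then has pathwidth at most $6$ and no neighbour other than $s'$. This removes the edge $ss'$ from the skeleton.
\end{proof}

Call a graph $X$ with one root \emph{fragile} if there is a template whose realisations have pathwidth at most $2\pw(X)+O(1)$, such that $X$ is a rooted minor of some realisation but of no tame one.

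\begin{lemma}\label{star}
If $X$ has root $x$, and two components of $X-x$ have $\kappa\ge2$, then $X$ is fragile.
\end{lemma}
\begin{proof}
Let $C_1$ and $C_2$ have the largest and second largest value of $\kappa$, and put $m=\kappa(C_2)$. Split $x$ into the root $a$ and a vertex $b$ that receives the edges to $C_1$. Prepare $C_2$, cross its link with $ab$, and fix optimal suitable sets in all other components.

Suppose that $X$ has a rooted model in a tame realisation. The part arising from a component other than $C_1,C_2$ hosts at most one component with $\kappa\ge m$, and that one has $\kappa=m$. Hence the remaining part hosts two components $K,K'$ with $\kappa$-values at least $\kappa(C_1)$ and $m$.

If $b$ is not in the model, then neither host meets the part arising from $C_1$, since both are adjacent to the branch set of the root. Lemma~\ref{prep} then gives $2m\le m+1$, which is false.

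So there is a $b$--$a$-path $P$ within the branch set of the root and the host of at most one component. By Lemma~\ref{prep}, whichever of $K,K'$ avoids $P$ is hosted in the part arising from $C_1$. At least one of them avoids $P$, and it can be adjacent to the root only if $b$ lies in the branch set of the root. But then we can choose $P$ so that both avoid it, and $\kappa(C_1)+m\le\kappa(C_1)$, a contradiction.
\end{proof}

\begin{lemma}\label{block}
Let $X$ have root $x$, let $X-x$ be connected, and let the block $B$ at $x$ be $2$-connected. Call the components of $X-V(B)$ \emph{children}. If two distinct vertices of $B$ have children with $\kappa\ge2$, then $X$ is fragile.
\end{lemma}
\begin{proof}
Let $C,C'$ be such children, at $u$ and $u'$, with $m=\kappa(C)\le\kappa(C')$. A child is \emph{big} if it has $\kappa\ge m$. Let $F_C$ be the template with roots $a,b$ in which the link $ab$ crosses the link of the prepared graph $C$, and $C$ is attached to $a$ as it was to $u$. By Lemma~\ref{prep},
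\begin{equation}\label{off}
\begin{minipage}[c]{0.82\textwidth}\em
deleting an $a$--$b$-path from a tame realisation of $F_C$ leaves a graph with $\kappa<m$.
\end{minipage}
\end{equation}

A \emph{cover} is a set $S\subseteq V(B)$ containing $x$, with a partition of the $S$-bridges that contain an edge of $B$ into \emph{slots}. Each slot must have two attachments and be a rooted minor of a tame realisation of $F_C$. The set $V(B)$ gives a cover.

By~\eqref{off}, no slot contains a big child, so $u,u'\in S$. The multigraph $\Gamma$ on $S$ with one edge for each slot is therefore $2$-connected. Choose a cover for which $\Gamma$ has least cycle rank.

Split $u$ in $\Gamma$ into an edge whose ends each keep another edge. The resulting multigraph $\Gamma_1$ is $2$-connected and has the same cycle rank. Replace each edge of $\Gamma_1$ by a copy of $F_C$. Attach all children at vertices of $S$, except for $C$, and fix optimal suitable sets in them. Some realisation of this template contains $X$, with $C$ hosted in the copy for the new edge. As $\Gamma$ is a minor of $X$, the realisations have pathwidth at most $2\pw(X)+O(1)$.

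Suppose that $X$ has a rooted model in a tame realisation. If an edge of $B$ were represented in the part arising from a child, then all of $X-x$ would be hosted there. This is impossible, since $X-x$ contains that child and a big child disjoint from it.

Nor are all edges of $B$ represented in one copy of $F_C$. Otherwise one root of this copy lies in the branch set of $x$. As $2m>m+1$, the children $C$ and $C'$ are not both hosted in the interior of the copy. So the other root lies in the host of $u$ and its children, or of $u'$ and its children. The big child at the other vertex is then hosted inside the copy and avoids a path between the roots, contrary to~\eqref{off}.

By $2$-connectivity, every copy that represents an edge of $B$ thus has its roots in distinct branch sets of $B$. These copies define a new cover. Its multigraph is a minor of the subgraph of $\Gamma_1$ formed by the copies in which the host of $B$ contains a path between the roots. Every proper subgraph of $\Gamma_1$ has smaller cycle rank. So the choice of the cover forces the host of $B$ to contain such a path in every copy.

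By~\eqref{off}, all big children are now hosted in the parts arising from the children other than $C$. The function $\max(\kappa-m+1,0)$ is superadditive, so its sum over all children is at most its sum over the children other than $C$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{steps}\,{\rm(iv)}]
Suppose that $\pw(H)$ is large, and root the tree of blocks and cutvertices. Take a lowest node whose subtree spans a graph of pathwidth at least $\pw(H)/4$. By part~(iii) and (F3), this graph has pathwidth at most $\pw(H)/3$, and some node in the subtree has two children of large pathwidth.

If that node is a cutvertex $x$, let $X$ consist of $x$ and all non-trivial components below it. If it is a block, let $X$ consist of the block and everything below it, rooted at its parent $x$. By Lemma~\ref{star} or Lemma~\ref{block}, $X$ is fragile.

Some component $Y$ of $H-x$ has pathwidth at least $\pw(H)-1$. It is therefore not a minor of any realisation of the template in question. This contradicts Lemma~\ref{red1}.
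\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Minors of the condensed wall}

\begin{proof}[Proof of Theorem~\ref{second}]
Let $O$ be the octahedron. Let $D$ consist of two disjoint triangles joined by an edge $vv'$. Let $H$ be the union of $O$, $D$ and an edge from $v$ to $O$. This graph is connected and planar.

It is also a minor of $W_4$. The cycle $aP^1bP^2a$, together with $z^0$ and $z^1$, contains $O$ as a minor. For $D$ take the cycles $z^2u^3_2u^3_3u^3_4$ and $z^3u^4_2u^4_3u^4_4$, and use the edges $z^1z^2$ and $z^2z^3$.

Now let $cd$ be an edge of $O$. Replace every other edge of $O$ by $r$ paths of length $2$, and replace $cd$ by $W_r-\{a,b\}$. Attach a pendant triangle to both ends of each $P^j$, and call the result $G_r$.

After fewer than $r$ edges are deleted, some layer is untouched, along with its triangles. Its path and triangles host $D$. The vertices $c$ and $d$ are still joined by a path that uses the edge $z^{j-1}z^j$ in this layer. So $H$ remains a minor.

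The layers have treewidth $3$, while $O$ is $3$-connected and has treewidth $4$. In any model of $H$, the host of $O$ therefore contains the six original vertices and a $c$--$d$-path through all the $z^j$. Hence $D$ is hosted in some $P^j$ with its triangles, and uses all edges of $P^j$. The $c$--$d$-path must then use $z^{j-1}z^j$.

Any second model has to cross layer $j$ as well, so it uses one of these edges. Thus $G_r$ has no two edge-disjoint $H$-expansions, although at least $r$ edges are needed to meet all of them.
\end{proof}

\section{Size of the constant}

How small can $c$ be in Theorem~\ref{main}? Since $K_4$ has the edge-property, $c\ge4$. Our proof gives no explicit value, and one extracted from it would be very large.

Question~\ref{q} remains open for planar graphs of pathwidth less than $c$, and Theorem~\ref{second} shows that the condensed wall does not mark the boundary there. Our example needs the vertices $a$ and $b$ in order to be a minor of the wall. It would be interesting to know whether all minors of $W_r-\{a,b\}$, which include the wheels, have the edge-property.

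\end{document}
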